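\documentclass[reprint,amsmath,amssymb,nofootinbib,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\mathcal{E}}

\begin{document}

\title{Quantum Measurement from Information Exchange:\\
The Entanglement Entropy Determines the Relational Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the relational account of quantum measurement, the entanglement entropy between a system and an apparatus serves as a test that separates time evolution from measurement. We prove that this one function of time carries much more. For every initial pure state of a finite-dimensional bipartite system and almost every Hamiltonian, the entropy on an arbitrarily short time interval determines both the Hamiltonian and the state. The only ambiguities are local unitaries, an energy shift, complex conjugation and, for equal dimensions, exchange of the two parties. We also prove that the test itself is exact, with no genericity assumption. If the reduced state is an entire function of time and its entropy is constant on one interval, then the system obeys a Schr\"odinger equation of its own at all times. This covers driven and dissipative dynamics and infinite-dimensional apparatus. It can fail for states with exponential energy tails, and among the other R\'enyi entropies it holds precisely for the irrational orders. Both results follow from a classification of the linear entropy identities that can hold along such trajectories.
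\begin{description}
\item[Keywords] Relational Quantum Mechanics, Quantum Measurement, Entanglement, Hamiltonian Identification
\end{description}
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
The view that a quantum state expresses a relation between systems goes back to Everett's relative states~\cite{Everett}. Relational Quantum Mechanics (RQM) makes it a principle and takes the information that systems hold about each other as the subject of the theory~\cite{Rovelli96}. Yang~\cite{Yang} developed a measurement theory on this basis. Its basic object is a matrix $R$ of relational probability amplitudes between a system $S$ and an apparatus $A$. Its central conclusion is that time evolution can be described without naming the reference system while measurement cannot, and that a change in the entanglement entropy of $R$ tells the two apart.

This criterion leaves two questions open. First, is it sound? In Ref.~\cite{Yang}, time evolution means no interaction and constant entropy, and a quantum operation means interaction and changing entropy. A third case remains. Once $S$ has three or more levels, a continuum of spectra share each intermediate value of the entropy. An interaction might deform the spectrum of $S$ while keeping its entropy fixed. It would then pass the test for time evolution, although no Schr\"odinger equation for $S$ could describe it. Second, how much does the exchanged information say about the process? The criterion extracts from it only a yes or a no.

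The present work answers both questions. For the first, we show that the third case cannot occur for a large class of dynamics, and we locate the edge of that class. For the second, we show that the answer is generically the strongest possible:
\begin{quote}
\textit{The mutual information between system and apparatus, known on any interval of time, determines their joint Hamiltonian and initial state up to the evident symmetries.}
\end{quote}
Earlier reconstructions from entanglement assume a small parametrized family of two-qubit Hamiltonians and several input states~\cite{Cole}, or a known Hamiltonian and the entropies of a whole family of states~\cite{Soulas}. Here the dimensions are arbitrary, and the only other input is one scalar function along one trajectory. A fuller comparison is given in Section~\ref{sec:conclusion}.

Section~\ref{sec:RQM} sets up the formulation and states the theorem on entropy identities. Section~\ref{sec:criterion} applies it to the criterion for time evolution. Section~\ref{sec:reconstruction} proves the reconstruction theorem. Section~\ref{sec:limits} shows which assumptions cannot be relaxed, and Section~\ref{sec:conclusion} discusses the consequences. Four of the proofs are placed in the appendices.

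\section{Relational Formulation}
\label{sec:RQM}

\subsection{Terminologies}
The system $S$ has finite dimension $N$. A pure state of $S+A$ is identified with its \textit{relational matrix} $R$ through
\begin{equation}
|\Psi\rangle=\sum_{ij}R_{ij}|s_i\rangle|a_j\rangle .
\end{equation}
The inner product becomes $\Tr(R^\dag R')$. An operator $U_S\otimes U_A$ acts as $R\mapsto U_SRU_A^T$, and the state of $S$ is $\rho=RR^\dag$. The \textit{entropy curve} of a process is
\begin{equation}
\Ent(t)=-\Tr\rho(t)\ln\rho(t).
\end{equation}
For a pure state of $S+A$ the mutual information is $2\Ent(t)$. As in Ref.~\cite{Yang}, \textit{information exchange} means a change of mutual information.

A family of density matrices $\rho(t)$ on an open interval is an \textit{entire trajectory} if its entries extend to entire functions of $t$. This holds in each of the following cases.
\begin{enumerate}
\item The Hamiltonian of $S+A$ is an entire function of $t$ with values in the bounded operators. Constant couplings, polynomial ramps, sinusoidal drives and Gaussian pulses are included. The apparatus and the initial state are arbitrary.
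\item $S$ is part of a finite-dimensional system obeying a Lindblad equation with entire coefficients.
\item The Hamiltonian $\hat H$ is time independent, possibly unbounded, and
\begin{equation}
\label{tail}
\|e^{s|\hat H|}\Psi\|<\infty\quad\text{for all }s>0 .
\end{equation}
\end{enumerate}
In the first two cases the Dyson series converges for all complex $t$. In the third, $e^{-i\hat Ht}\Psi$ is entire.

A real-analytic function on an interval is \textit{algebroid} if it satisfies a nontrivial polynomial equation whose coefficients are entire functions. Sums and products of algebroid functions are algebroid. By Rellich's theorem~\cite{Kato}, the eigenvalues $\lambda_i(t)$ of an entire trajectory can be labelled so that they are real analytic. They solve the characteristic equation, so they are algebroid. When we take logarithms, we discard the eigenvalues that vanish identically and pass to a subinterval on which the others are positive. Identities between eigenvalues then extend to the full interval by analyticity.

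\subsection{Entropy Identities}
Some entropy identities, such as additivity on product states, follow from $\ln(xy)=\ln x+\ln y$. The next theorem says that there are no others along entire trajectories.

\begin{theorem}
\label{thm:identity}
Let $x_1,\dots,x_n$ be positive algebroid functions on an interval $J$. Let $w_1,\dots,w_n$ be real numbers such that $\sum_iw_ix_i$ is constant. Put
\begin{equation}
\mathcal{R}=\Big\{c\in\mathbb{Z}^n:\ \prod_ix_i^{c_i}\text{ is constant}\Big\}.
\end{equation}
Then $F=\sum_iw_ix_i\ln x_i$ is algebroid if and only if
\begin{equation}
\label{span}
\big(w_1x_1(t),\dots,w_nx_n(t)\big)\in\operatorname{span}_{\mathbb{R}}\mathcal{R}
\end{equation}
for all $t\in J$.
\end{theorem}
The proof is in Appendices~\ref{app:Borel} and~\ref{app:identity}.

\section{Time Evolution versus Quantum Operation}
\label{sec:criterion}

\begin{theorem}
\label{thm:criterion}
For an entire trajectory $\rho(t)$ the following are equivalent.
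\begin{enumerate}
\item[(i)] $\Ent(t)$ is constant on some subinterval.
\item[(ii)] $\Ent(t)$ is algebroid on some subinterval.
\item[(iii)] All eigenvalues of $\rho(t)$ are constant at all times.
\item[(iv)] $i\dot\rho=[K_S(t),\rho]$ at all times, for a continuous Hermitian $K_S(t)$.
\end{enumerate}
If these hold and $S+A$ is in a pure state depending smoothly on $t$, there is also a Hermitian $K_A(t)$ with
\begin{equation}
\label{localR}
i\dot R=K_SR+RK_A^T .
\end{equation}
\end{theorem}
\textbf{Proof:} Clearly (iv) implies (i), and (i) implies (ii). Assume (ii) and apply Theorem~\ref{thm:identity} to the eigenvalues, with all $w_i=1$. The vector $\lambda(t)$ lies in the span of $\mathcal{R}$. The vector $\ln\lambda(t)-\ln\lambda(t')$ is orthogonal to $\mathcal{R}$ by definition. Hence
\begin{equation}
\sum_i\lambda_i(t)\ln\frac{\lambda_i(t)}{\lambda_i(t')}=0 .
\end{equation}
This is a relative entropy, so $\lambda(t)=\lambda(t')$, which gives (iii).

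Assume (iii). The spectral projectors $P_a(t)$ are fixed polynomials in $\rho(t)$, so they are smooth. Kato's generator $K_S=i\sum_a\dot P_aP_a$ is Hermitian and satisfies $i\dot P_a=[K_S,P_a]$~\cite{Kato}. This gives (iv).

Finally, let $U_S(t)$ be the unitary generated by $K_S$. The Schmidt decomposition can be written
\begin{equation}
|\Psi(t)\rangle=\sum_{\lambda_i>0}\sqrt{\lambda_i}\;U_S(t)|\tilde s_i\rangle\otimes|\tilde a_i(t)\rangle ,
\end{equation}
with fixed $|\tilde s_i\rangle$ and smooth orthonormal $|\tilde a_i(t)\rangle$. Let $V(t)$ be the isometry with columns $|\tilde a_i(t)\rangle$. Then $K_A=i(\dot VV^\dag-V\dot V^\dag+V\dot V^\dag VV^\dag)$ is Hermitian and $i\dot V=K_AV$. Eq.~(\ref{localR}) follows. $\blacksquare$

Equation~(\ref{localR}) is the equation of motion of two systems that do not interact. Thus any interaction that exchanges no information on one interval can be replaced, along the whole trajectory, by local Hamiltonians. These may depend on time and on the initial state.

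The criterion also extends to mixed states of a finite-dimensional $S+A$ under entire unitary dynamics. The joint entropy is then conserved. Constant mutual information therefore means constant entropy of $\frac12(\rho_S\oplus\rho_A)$, and Theorem~\ref{thm:criterion} shows that both parties evolve unitarily.

Statement (ii) restricts the entropy curve of every other process. On no interval can it be exactly linear, polynomial or sinusoidal. Nor can it be an algebraic function of time and of expectation values of observables of $S$.

\section{Reconstruction from Information Exchange}
\label{sec:reconstruction}

\subsection{From Entropy to Spectrum}
At one instant the entropy is one number, while the spectrum has $N-1$ free parameters. The time dependence generically supplies the rest.

\begin{theorem}
\label{thm:spectrum}
Let $\rho(t)$ and $\rho'(t)$ be entire $N\times N$ trajectories on the same interval, with $N\ge2$. Suppose the eigenvalues $\lambda_1,\dots,\lambda_{N-1}$ of $\rho$ are algebraically independent over $\mathbb{C}$. If the two entropy curves differ by a constant on some subinterval, then $\rho(t)$ and $\rho'(t)$ have the same spectrum at all times.
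\end{theorem}
\textbf{Proof:} Let $\mu_1,\dots,\mu_{N'}$, with $N'\le N$, be the nonzero eigenvalues of $\rho'$. Apply Theorem~\ref{thm:identity} to $x=(\lambda,\mu)$, with weight $+1$ on each $\lambda_i$ and $-1$ on each $\mu_j$. The rational subspace $\mathcal{L}=\operatorname{span}_{\mathbb{R}}\mathcal{R}$ contains $(\lambda(t),-\mu(t))$ for all $t$ in a subinterval.

In the polynomial ring $\mathbb{C}[\lambda_1,\dots,\lambda_{N-1}]$, the elements $\lambda_1,\dots,\lambda_N$ are linearly independent and are distinct primes. By linear independence, $\mathcal{L}$ projects onto the first $N$ coordinates. By unique factorization, $\mathcal{R}$ contains no nonzero vector $(c,0)$, so $\mathcal{L}$ projects injectively into the last $N'$ coordinates. Thus $N\le\dim\mathcal{L}\le N'$. It follows that $N'=N$ and $\mathcal{L}=\{(a,-Ba):a\in\mathbb{R}^N\}$ for an invertible rational matrix $B$. Consequently
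\begin{equation}
\mu=B\lambda,\qquad \ln\mu=(B^T)^{-1}\ln\lambda+\text{const}.
\end{equation}
The first equation makes $\mu_j$ a polynomial of degree at most one. The second makes a positive power of $\mu_j$ a constant times a product of integer powers of the $\lambda_i$. By unique factorization, each row of $(B^T)^{-1}$ is zero or a standard unit vector. Being invertible, it is a permutation matrix, and so is $B$. $\blacksquare$

\subsection{The Reconstruction Theorem}
Now let $A$ have finite dimension $M$. We may assume $2\le N\le M$, since both parties have the same entropy. Put $D=NM$. Let $\hat H$ be time independent, with eigenvalues $E_k$ and orthonormal eigenvectors written as $N\times M$ matrices $X_k$. Expand the initial state as $\Psi=\sum_kc_kX_k$ and put $R_k=c_kX_k$. Then
\begin{equation}
R(t)=\sum_{k=1}^De^{-iE_kt}R_k .
\end{equation}
Call the pair $(\hat H,\Psi)$ \textit{regular} if the following hold.
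\begin{enumerate}
\item[(A)] The gaps $E_2-E_1,\dots,E_D-E_1$ are linearly independent over $\mathbb{Q}$, and all $c_k\neq0$.
\item[(B)] For distinct $j,k,l$, the matrix $X_kX_l^\dag$ is invertible and $\Tr[(X_kX_l^\dag)^{-1}X_jX_l^\dag]\neq0$.
\item[(C)] For every set $\mathcal{I}$ of $M-N+1$ indices, the $N\times N$ minors of $\sum_{k\in\mathcal{I}}z_kX_k$ are linearly independent polynomials in $z$.
\end{enumerate}
Appendix~\ref{app:generic} shows that for \textit{every} $\Psi$, including product states, the pair is regular for Lebesgue-almost every $\hat H$.

The entropy curve is unchanged by local unitaries, by a shift of $\hat H$, and by the swap $R\mapsto R^T$ when $N=M$. It is also unchanged by the \textit{conjugation} $(\hat H,\Psi)\mapsto(-\hat H^*,\Psi^*)$, which replaces $R(t)$ by its complex conjugate. For a regular pair this list is complete.

\begin{theorem}
\label{thm:main}
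Let $(\hat H,\Psi)$ be regular. Let $(\hat H',\Psi')$ be any time-independent Hamiltonian and unit vector on the same space, with the same entropy curve on some interval. Then, after conjugating the second pair if necessary,
\begin{equation}
\label{main}
\hat H'=W\hat HW^\dag+\omega,\qquad\Psi'=W\Psi .
\end{equation}
Here $\omega$ is real and $W=U_S\otimes U_A$ is a local unitary, possibly composed with the swap when $N=M$.
\end{theorem}
Nothing is assumed about the second pair. We choose any orthonormal eigenbasis of $\hat H'$ and mark the corresponding objects with primes. Write $R(z)=\sum_kz_kR_k$ for $z\in\mathbb{C}^D$. The proof takes four steps.

\subsection{Proof of the Reconstruction Theorem}

\textit{Step 1: the spectra agree.} Put $\rho(z)=R(z)\sum_lz_l^{-1}R_l^\dag$. Let $\sigma_j(z)$ be the $j$th elementary symmetric function of its eigenvalues. It is a Laurent polynomial, homogeneous of degree zero. By (A), the substitution $z_k=e^{-iE_kt}$ is injective on such polynomials, and it turns $\rho(z)$ into $\rho(t)$.

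The part of $\rho(z)$ of highest degree in $z_1$ is $z_1R_1Y$, where $Y=\sum_{l\ge2}z_l^{-1}R_l^\dag$. The $R_k$ form an orthogonal basis, so $Y$ ranges over a dense subset of the hyperplane $\Tr(R_1Y)=0$. By (B), $R_1$ has rank $N$. Hence $R_1Y$ ranges over a dense subset of the traceless $N\times N$ matrices.

Suppose a nonzero polynomial vanished on $\sigma_2,\dots,\sigma_N$. Give $\sigma_j$ weight $j$ and extract the highest power of $z_1$. The part of highest weight would then vanish on the characteristic coefficients of every traceless matrix. This is impossible, since those coefficients take arbitrary values. So $\sigma_2,\dots,\sigma_N$ are algebraically independent along the trajectory, and therefore so are $\lambda_1,\dots,\lambda_{N-1}$. Theorem~\ref{thm:spectrum} now gives
\begin{equation}
\label{dets}
\det\rho'(t)=\det\rho(t)\quad\text{for all }t .
\end{equation}

\textit{Step 2: the energies agree.} Let $\alpha,\beta$ denote multi-indices with $|\alpha|=|\beta|=N$, and expand
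\begin{equation}
\label{Gram}
\det\big(R(z)R(w)^\dag\big)=\sum_{\alpha,\beta}G_{\alpha\beta}\,z^\alpha\bar w^\beta .
\end{equation}
By the Cauchy--Binet formula, $G=CC^\dag$. The $r=\binom{M}{N}$ columns of $C$ list the coefficients of the maximal minors of $R(z)$. In particular, both $G$ and $G'$ have rank at most $r$. Along the trajectory,
\begin{equation}
\det\rho(t)=\sum_{\gamma\in\Gamma}g_\gamma e^{-i(\gamma\cdot E)t},\quad
g_\gamma=\sum_{\alpha-\beta=\gamma}G_{\alpha\beta},
\end{equation}
where $\Gamma$ is the set of all differences $\alpha-\beta$. If $\alpha$ and $\beta$ have disjoint supports, no other pair has the same difference, so
\begin{equation}
\label{single}
g_{\alpha-\beta}=G_{\alpha\beta}.
\end{equation}

Let $e_k$ be the standard unit vectors. Let $\Gamma_0\subset\Gamma$ consist of $N(e_k-e_l)$ and $(N-1)e_k+e_j-Ne_l$, for distinct $j,k,l$. By Eqs.~(\ref{Gram}) and~(\ref{single}), the corresponding coefficients are
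\[
\det(R_kR_l^\dag)\quad\text{and}\quad
\det(R_kR_l^\dag)\Tr[(R_kR_l^\dag)^{-1}R_jR_l^\dag].
\]
They are nonzero by (A) and (B). The frequencies $\gamma\cdot E$ are distinct, so Eq.~(\ref{dets}) forces $\Gamma_0\cdot E\subset\Gamma\cdot E'$.

The set $\Gamma_0$ generates the lattice $\mathcal{Z}=\{\gamma\in\mathbb{Z}^D:\sum_k\gamma_k=0\}$, because its differences include every $e_k-e_j$. Thus $\mathcal{Z}\cdot E\subset\mathcal{Z}\cdot E'$. The smaller group already has rank $D-1$, so $\gamma\mapsto\gamma\cdot E'$ is injective on $\mathcal{Z}$. We obtain an injective homomorphism $L:\mathcal{Z}\to\mathcal{Z}$ with
\begin{equation}
\gamma\cdot E=(L\gamma)\cdot E',\qquad L\Gamma_0\subset\Gamma .
\end{equation}
The polytope $\mathcal{P}$ with vertices $N(e_k-e_l)$ contains $\Gamma$, so $L\mathcal{P}\subset\mathcal{P}$. Since $\det L$ is a nonzero integer, comparison of volumes gives $L\mathcal{P}=\mathcal{P}$. Hence $L$ permutes the vectors $e_k-e_l$, which form the root system $A_{D-1}$. Every automorphism of this root system is plus or minus a permutation of the coordinates~\cite{Humphreys}.

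Conjugation removes the minus sign, and relabelling removes the permutation. We may therefore assume $E'_k=E_k+\omega$. Equation~(\ref{dets}) then gives $g'_\gamma=g_\gamma$ for all $\gamma$. By Eq.~(\ref{single}),
\begin{equation}
\label{disjoint}
G'_{\alpha\beta}=G_{\alpha\beta}\quad\text{if $\alpha,\beta$ have disjoint supports}.
\end{equation}

\textit{Step 3: the remaining entries agree.} A set $\mathcal{I}$ of $M-N+1$ indices supports exactly $r$ multi-indices. By (C), the corresponding $r\times r$ block $C_{\mathcal{I}}$ of $C$ is invertible. So is the block $G_{\mathcal{IK}}=C_{\mathcal{I}}C_{\mathcal{K}}^\dag$, for any two such sets.

Given $\alpha$ and $\beta$, choose $\mathcal{K}$ disjoint from the support of $\alpha$. Then choose $\mathcal{I}$ disjoint from $\mathcal{K}$ and from the support of $\beta$. There is room for both choices, because
\[
D-N-2(M-N+1)=(N-2)(M+1)\ge0 .
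\]
In a matrix of rank at most $r$, the Schur complement of an invertible $r\times r$ block vanishes. Therefore
\begin{equation}
G_{\alpha\beta}=G_{\alpha\mathcal{K}}\,G_{\mathcal{IK}}^{-1}\,G_{\mathcal{I}\beta}.
\end{equation}
By Eq.~(\ref{disjoint}), the three blocks on the right are the same for $G'$, which also has rank at most $r$. The formula thus holds for $G'$ too, and $G'=G$.

\textit{Step 4: the eigenvectors agree.} Define a linear map on $N\times M$ matrices by $\Lambda(R_k)=R'_k$. Step 3 says that
\begin{equation}
\det\big(\Lambda(X)\Lambda(X)^\dag\big)=\det(XX^\dag)\quad\text{for all }X .
\end{equation}
In particular, the $R'_k$ are nonzero. They are orthogonal, so $\Lambda$ is bijective.

For real $s$, consider the order of vanishing of $\det[(X+sY)(X+sY)^\dag]$ at $s=0$. Every maximal minor of $X+sY$ vanishes to order at least $N-\operatorname{rank}X$, and the singular value decomposition provides a $Y$ attaining this. The minimum order over $Y$ is therefore $2(N-\operatorname{rank}X)$. Hence $\Lambda$ preserves rank.

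By the theorem of Marcus and Moyls~\cite{MarcusMoyls}, a linear map of complex $N\times M$ matrices that sends rank one to rank one has the form $X\mapsto PXQ$, or $X\mapsto PX^TQ$ with $N=M$, where $P$ and $Q$ are invertible. Applying the swap to the second pair if needed, we have $R'_k=PR_kQ$.

Orthogonality of the $R'_k$ now says that every $R_k$ is an eigenvector of the positive map $X\mapsto P^\dag P\,X\,QQ^\dag$. The top eigenspace of this map contains some $R_k$. The columns of that $R_k$ lie in the top eigenspace of $P^\dag P$, and they span $\mathbb{C}^N$. So $P^\dag P$ is scalar. It follows that $R_kQQ^\dag=s_kR_k$ with real $s_k$, whence $(s_k-s_l)R_kR_l^\dag=0$. By (B) all $s_k$ are equal, so $QQ^\dag$ is scalar too.

Thus $\Lambda$ is a multiple of a local unitary. It maps the unit vector $\Psi$ to the unit vector $\Psi'$, so it is a local unitary $W$. Together with $E'_k=E_k+\omega$, this proves Eq.~(\ref{main}). $\blacksquare$

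\subsection{Many Local Observers}
\begin{corollary}
\label{cor:many}
Consider $n\ge3$ parties, each of dimension $N\ge2$. For every $\Psi$ and almost every $\hat H$, the $n$ single-party entropy curves on any interval determine $(\hat H,\Psi)$ up to $U_1\otimes\dots\otimes U_n$, an energy shift and conjugation.
\end{corollary}
\textbf{Proof:} Almost surely the pair is regular for each cut between one party and the rest. Apply Theorem~\ref{thm:main} to each cut. No swap is possible, as the two sides have different dimensions. If conjugation were used for one cut and not another, the spectrum of $\hat H$ would be symmetric about a point, contrary to (A). So we may assume it is used for none, and the shifts then coincide.

We obtain unitaries $W_i$ satisfying Eq.~(\ref{main}), with $W_i$ a product across the $i$th cut. Each $W_i^\dag W_j$ commutes with the nondegenerate $\hat H$ and fixes $\Psi$. Since all $c_k\ne0$, it is the identity. Hence all $W_i$ equal one unitary that factorizes across every cut, and such a unitary is a full tensor product. $\blacksquare$

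\section{Limits of the Entropy Criterion}
\label{sec:limits}
Theorem~\ref{thm:criterion} depends on the choice of entanglement measure. It also needs more than real analyticity.

\begin{theorem}
\label{thm:limits}
(a) Let $\nu>0$ be irrational. Then Theorem~\ref{thm:criterion} holds with $\Tr\rho^\nu$ in place of $\Ent$.

(b) Let $\nu>0$ be rational. Then there are a finite-dimensional time-independent Hamiltonian and a pure state for which $\Tr\rho(t)^\nu$ is constant but the spectrum of $\rho(t)$ is not.

(c) Let $s_0>0$. There are a three-level system, an infinite-dimensional apparatus, a time-independent $\hat H\ge0$ and a state with $\|e^{s_0\hat H}\Psi\|<\infty$, for which $\Ent(t)$ is constant but the spectrum is not.
\end{theorem}
The proof is in Appendix~\ref{app:limits}. By (a) and (b), the R\'enyi entropy of order $\nu\ne1$ gives a valid criterion in all dimensions exactly when $\nu$ is irrational. Purity ($\nu=2$) and pure-state negativity ($\nu=1/2$) both fail. By (c), the words ``for all $s$'' in Eq.~(\ref{tail}) cannot be replaced by any finite range of $s$.

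\section{Discussion and Conclusion}
\label{sec:conclusion}

\subsection{Conceptual Consequences}
\textit{Implicit relativity.} For entire trajectories, the division proposed in Ref.~\cite{Yang} is exhaustive. Either information is exchanged in every interval of time, or $S$ evolves unitarily throughout. This holds whether or not the Hamiltonian contains a coupling.

\textit{Completeness of information.} The relational matrix has $NM$ complex entries, and the mutual information is one real number at each time. For a regular pair, the second nevertheless determines the first, together with its law of motion, up to the stated symmetries.

\textit{Synchronization.} Suppose local observers know only the entropy curves of their own subsystems. By Corollary~\ref{cor:many}, exchanging these curves generically fixes the unitary dynamics of the whole, without a shared basis or a joint measurement. This concerns the interaction stage of a measurement. The outcome of an individual run must still be communicated, as in Ref.~\cite{Yang}.

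\subsection{Comparison with Earlier Work}
Durt~\cite{Durt} characterized the evolutions that keep a product state unentangled. Hulpke \textit{et al.}~\cite{Hulpke} characterized the linear maps that preserve the entanglement of all states. Rodr\'iguez-Rosario \textit{et al.}~\cite{lazy} characterized the states whose instantaneous entropy rate vanishes for all couplings. Theorem~\ref{thm:criterion} needs only one state and one dynamics, at any level of entanglement.

The closest mathematical precedent we know is due to Blakaj and Wolf~\cite{BlakajWolf}. They proved that the nonextremal level sets of the entropy are nowhere semialgebraic for $N\ge3$, using the infinitely many branches of the logarithm. The first half of our proof of Theorem~\ref{thm:identity} uses that idea. It does not suffice here, because transcendental eigenvalues may have single-valued logarithms. The second half handles these with Borel's theorem and with derivations, in the manner of Ax~\cite{Ax}. Condition~(\ref{span}) can be read as the vanishing of the tensor $\sum_iw_ix_i\otimes x_i$ modulo constants, an object familiar from the additive dilogarithm~\cite{BlochEsnault}.

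Cole, Devitt and Hollenberg~\cite{Cole} recovered Heisenberg-type couplings of two qubits from the concurrence of chosen input states. Zhang and Sarovar~\cite{ZhangSarovar} identify parametrized Hamiltonians from time traces of known observables. Cotler, Penington and Ranard~\cite{Cotler} study when the energy spectrum and a locality requirement fix a decomposition into subsystems. Soulas, Franzmann and Di Biagio~\cite{Soulas} single out such a decomposition for a given $\hat H$ and $\Psi$ by prescribing the entropies of all states $p(\hat H)\Psi$, with $p$ a polynomial. Their data and conclusion hold beyond the generic case considered here. In the generic case, Theorem~\ref{thm:main} and Corollary~\ref{cor:many} need only the states that the system actually visits, and they recover $\hat H$ and $\Psi$ as well. We know of no earlier result that does so.

\subsection{Conclusions}
The entropy criterion for time evolution is exact along entire trajectories, and the entropy curve is a complete invariant of almost every finite-dimensional interaction. Two restrictions should be kept in mind. First, these are statements about exact data. We give no bound on the sensitivity to noise and no efficient reconstruction algorithm. Second, ``almost every'' refers to all Hermitian matrices. For a restricted family, such as Hamiltonians with a symmetry or with short-range couplings, conditions (A)--(C) must be checked separately and may fail. Theorem~\ref{thm:criterion} is free of this second restriction.

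\appendix

\section{Borel's Theorem on a Finite Cover}
\label{app:Borel}
For $\mathcal{X}=\mathbb{C}$ the following lemma is Borel's theorem~\cite{Borel}. Extensions to algebroid functions go back to R\'emoundos~\cite{Remoundos}. We claim no novelty for it, and prove the form we need.

\begin{lemma}
\label{lem:Borel}
Let $\mathcal{X}$ be a connected Riemann surface and $\pi:\mathcal{X}\to\mathbb{C}$ a proper holomorphic map of finite degree $d$. Let $g_1,\dots,g_k$ be holomorphic on $\mathcal{X}$, with no difference $g_i-g_j$ constant for $i\ne j$. Then the $e^{g_j}$ are linearly independent over $\mathbb{C}$.
\end{lemma}
\textbf{Proof:} Suppose not. Take a shortest relation and divide by one of its terms. After renaming, $\sum_{j=1}^kb_je^{g_j}=1$, where the $b_j$ are nonzero, the $g_j$ are nonconstant and the $e^{g_j}$ are linearly independent. Differentiate $k-1$ times with respect to $t=\pi$. The Wronskian is not identically zero, so Cramer's rule expresses each $e^{g_j}$ as a rational function of derivatives of $g_1,\dots,g_k$.

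For $r\ge1$ put
\[
m(r)=\max\{e,\ |g_j(p)|:\ j\le k,\ |\pi(p)|\le r\}
\]
and $\Phi(r)=\ln(r\,m(r))$. The function $\Phi$ is continuous and increases strictly to infinity. Let $\mathcal{S}$ be the set of meromorphic functions $a$ on $\mathbb{C}$ whose Nevanlinna characteristic obeys $T(r,a)=O(\Phi(r))$ outside a set of $r$ of finite measure. We use the standard estimates~\cite{Hayman}: $T$ is subadditive under sums and products and invariant under inversion, up to $O(1)$, and $T(r,a')=O(T(r,a)+\ln r)$ outside a set of finite measure. They show that $\mathcal{S}$ is a field closed under differentiation.

The elementary symmetric functions of the $d$ values of $g_j$ on a fibre are entire. They are $O(m(r)^d)$ on $|t|\le r$, so they lie in $\mathcal{S}$. Hence $g_j$ is algebraic over $\mathcal{S}$. So are its derivatives, and therefore so is $e^{g_j}$. A monic equation for $e^{g_j}$ with coefficients $a_l\in\mathcal{S}$ gives $|e^{g_j(p)}|\le1+\sum_l|a_l(\pi(p))|$. Thus the continuous subharmonic function
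\[
v(t)=\max\{0,\ \operatorname{Re}g_j(p):\ j\le k,\ \pi(p)=t\}
\]
has mean $O(\Phi(R))$ on the circle $|t|=R$, for $R$ outside a set of finite measure.

Take such a large $R$, let $1\le r<R$, and put $\varrho=(r+R)/2$. Define
\[
B=1+\max_{|t|\le\varrho}v(t)+\max_{j,\ \pi(q)=0}|g_j(q)| .
\]
The Poisson formula gives $B=O(R\,\Phi(R)/(R-r))$.

We now bound $|g_j|$, using the Schwarz lemma on a product over the fibre (compare Ref.~\cite{Nokrane}). Let $w=g_j(p)$ with $|\pi(p)|\le r$. The map $b(y)=(y-w)/(y+\bar w-2B)$ sends $\operatorname{Re}y<B$ into the unit disc. The product of $b\circ g_j$ over a fibre is holomorphic in $|t|<\varrho$, is bounded by one, and vanishes at $\pi(p)$. Its modulus at $t=0$ is therefore at most $r/\varrho$. Hence some value $y$ of $g_j$ above $0$ has $|b(y)|^d\le r/\varrho$, and
\begin{align*}
\frac{\varrho-r}{d\,\varrho}\le1-|b(y)|^2
&=\frac{4(B-\operatorname{Re}y)(B-\operatorname{Re}w)}{|y+\bar w-2B|^2}\\
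&\le\frac{8B}{|y+\bar w-2B|}.
\end{align*}
So $|w|\le3B+8dB\varrho/(\varrho-r)$. With a constant $C_0$ independent of $r$ and $R$,
\begin{equation}
\label{growth}
m(r)\le C_0\Big(\frac{R}{R-r}\Big)^2\Phi(R).
\end{equation}

For large $l$ define $r_l$ by $\Phi(r_l)=2^l$. If $R\in[r_l+2^{-l},r_{l+1}]$, then $r=R-1/\Phi(R)$ satisfies $\Phi(r)\ge2^l\ge\Phi(R)/2$. The omitted values of $R$ have finite measure. For the remaining admissible $R$, Eq.~(\ref{growth}) gives $e^{\Phi(R)/2}\le C_0R^3\Phi(R)^3$, so $\Phi(R)=O(\ln R)$.

Finally, for any large $r$ choose $R\in[2r,3r]$ outside the exceptional sets. Equation~(\ref{growth}) yields $m(r)=O(\ln r)$. By Liouville's theorem the symmetric functions of $g_j$ are constant. Then $g_j$ is constant, a contradiction. $\blacksquare$

\section{Proof of Theorem~\ref{thm:identity}}
\label{app:identity}
Write $y=(w_1x_1,\dots,w_nx_n)$ and fix $t_0\in J$. The vector $\ln x(t)-\ln x(t_0)$ is orthogonal to $\mathcal{R}$. If Eq.~(\ref{span}) holds, then $F(t)=y(t)\cdot\ln x(t_0)$, which is algebroid.

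Conversely, let $F$ be algebroid. The functions $x_1,\dots,x_n,F$ generate a finite extension of the field of meromorphic functions on $\mathbb{C}$. Let $\pi:\mathcal{X}\to\mathbb{C}$ be the Riemann surface of a primitive element. It is a connected finite cover as in Lemma~\ref{lem:Borel}, and all these functions extend meromorphically to it from a lift of a small subinterval of $J$ (see \S8 of Ref.~\cite{Forster}). Remove the zeros and poles of the $x_i$ and the poles of $F$ to obtain $\mathcal{X}^\circ$.

\textit{Multivalued logarithms.} Along a loop in $\mathcal{X}^\circ$, the vector $\ln x$ changes by $2\pi i\kappa$ with $\kappa\in\mathbb{Z}^n$, while $x$ and $F$ return to themselves. Continuing the identity $F=y\cdot\ln x$ gives $y\cdot\kappa=0$. Let $\mathcal{V}\subset\mathbb{R}^n$ be the orthogonal complement of all these winding vectors $\kappa$. It is a rational subspace. It contains $y(t)$ for every $t\in J$, and it contains $\mathcal{R}$.

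Choose a basis $c^{(1)},\dots,c^{(p)}$ of $\mathcal{V}$ made of integer vectors, such that $c^{(q+1)},\dots,c^{(p)}$ lie in $\mathcal{R}$ and form a basis of its span. Put
\[
h_a=c^{(a)}\cdot\ln x,\qquad u_a=e^{h_a}=\prod_ix_i^{c^{(a)}_i}.
\]
Each $h_a$ is single valued on $\mathcal{X}^\circ$. The meromorphic function $u_a$ thus has winding number zero around each removed point, so it has no zero or pole there. Hence $h_a$ is holomorphic on all of $\mathcal{X}$.

\textit{Single-valued logarithms.} By the choice of basis, no nontrivial integer combination of $h_1,\dots,h_q$ is constant. Applying Lemma~\ref{lem:Borel} to the monomials in $u_1,\dots,u_q$ shows that these functions are algebraically independent over $\mathbb{C}$.

Complete them to a transcendence basis of the field $\mathbb{C}(x_1,\dots,x_n)$. In characteristic zero, derivations extend to algebraic extensions. So for each $b\le q$ this field has a $\mathbb{C}$-linear derivation $\partial_b$ with $\partial_bu_a=\delta_{ab}u_a$ for $a\le q$. The same equation holds for $a>q$, since those $u_a$ are constants.

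Write $y=\sum_af_ac^{(a)}$, where the $f_a$ are linear combinations of the $x_i$. Since $\sum_iw_ix_i$ is constant,
\begin{equation}
0=\partial_b\sum_iw_ix_i=\sum_iy_i\frac{\partial_bx_i}{x_i}
=\sum_af_a\frac{\partial_bu_a}{u_a}=f_b .
\end{equation}
Thus $f_1=\dots=f_q=0$, which is Eq.~(\ref{span}). $\blacksquare$

\section{Almost Every Hamiltonian Is Regular}
\label{app:generic}
Fix $\Psi$. Lebesgue measure on Hermitian matrices is absolutely continuous with respect to the product of Lebesgue measure on the eigenvalues and Haar measure on the eigenbasis. Rational dependence of the gaps is a null condition.

Each remaining requirement says that a real-analytic function on the connected group $U(D)$ does not vanish. For (B), we clear the denominator by using the adjugate matrix. For (C), the function is the determinant of the $r\times r$ coefficient matrix of the minors. There are finitely many requirements, so it suffices to satisfy each one separately by some orthogonal family, which can be normalized and completed to a basis. For $c_k\ne0$ this is clear.

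For (B), use matrices supported in the leading $N\times N$ block. Let $X_l$ be the identity. Let $X_k$ be a cyclic shift with nonzero weights whose moduli are not all equal. It is traceless, and $X_k^{-1}$ is not in the span of the identity and $X_k^\dag$. Hence there is an $X_j$ with $\Tr X_j=\Tr(X_k^\dag X_j)=0$ and $\Tr(X_k^{-1}X_j)\ne0$.

For (C), label $\mathcal{I}$ by $0,\dots,M-N$. Let $X_k$ have ones at the positions $(i,i+k)$ and zeros elsewhere. The minor of $\sum_kz_kX_k$ on the columns $j_1<\dots<j_N$ has diagonal term $\prod_iz_{j_i-i}$. Different column sets give different diagonal terms. Give $z_k$ weight $k^2$. By the rearrangement inequality, the diagonal term is the unique term of least weight in its minor. In a nontrivial linear combination of minors, a diagonal term of least weight therefore cannot cancel. $\blacksquare$

\section{Proof of Theorem~\ref{thm:limits}}
\label{app:limits}
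(a) Only (ii)$\Rightarrow$(iii) needs proof. Suppose $F=\sum_i\lambda_i^\nu$ is algebroid, and construct $\mathcal{X}$ as in Appendix~\ref{app:identity}. Running $k$ times around a loop with winding vector $\kappa$ gives
\[
\sum_je^{2\pi i\nu k\kappa_j}\lambda_j^\nu=F .
\]
Average over $k=1,\dots,K$ and let $K\to\infty$. Since $\nu$ is irrational, only the terms with $\kappa_j=0$ survive. All terms of $F$ are positive on the real subinterval, so $\kappa=0$. Thus every $\ln\lambda_j$ is holomorphic on $\mathcal{X}$.

In the identity $\sum_je^{\ln\lambda_j}=e^0$, collect the exponents that differ by constants. Any class of nonconstant exponents has a positive total coefficient, contradicting Lemma~\ref{lem:Borel}. So all $\lambda_j$ are constant.

(b) Let $\nu=p/q$ and $N=M>2\max(p,q)$. Write $(2+\cos\theta)^q=\sum_{|k|\le q}f_ke^{ik\theta}$. The vectors
\[
|\Phi_k\rangle=N^{-1/2}\sum_{j=0}^{N-1}e^{2\pi ijk/N}|s_j\rangle|a_j\rangle,\qquad|k|\le q,
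\]
are orthonormal. Take $\hat H=-\sum_kk|\Phi_k\rangle\langle\Phi_k|$ and $\Psi\propto\sum_kf_k\Phi_k$. Then
\[
\lambda_j(t)\propto[2+\cos(t+2\pi j/N)]^{2q},
\]
with a time-independent factor. This spectrum varies. On the other hand, $\sum_j\lambda_j^\nu$ is the sum of a trigonometric polynomial of degree $2p<N$ over $N$ equally spaced points. It does not depend on $t$.

(c) Fix an entropy value strictly between $\ln2$ and $\ln3$. The probability vectors in $\mathbb{R}^3$ with this entropy form a closed real-analytic curve around the uniform vector, in the interior of the simplex. Parametrize it by the polar angle as $p_j(\theta)=\sum_k\hat p_j(k)e^{ik\theta}$. The coefficients decay exponentially. For $\eta<1$ close enough to $1$, the functions
\[
g_j(\theta)=\sum_k\eta^{-|k|}\hat p_j(k)e^{ik\theta}
\]
are therefore well defined and positive. They sum to one.

Let the apparatus be $\mathbb{C}^3\otimes L^2$, with $L^2$ taken on the circle with normalized measure, and let $|k\rangle=e^{ik\theta}$. Define an isometry by
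\[
V\varphi=\sum_j|s_j\rangle|a_j\rangle\otimes\sqrt{g_j}\,\varphi .
\]
Put $\hat H=\sum_{k\ge0}k\,V|k\rangle\langle k|V^\dag$ and $\Psi=\sqrt{1-\eta^2}\sum_{k\ge0}\eta^kV|k\rangle$. Then $\Psi(t)=V\varphi_t$, where $|\varphi_t(\theta)|^2=\sum_k\eta^{|k|}e^{ik(\theta-t)}$ is the Poisson kernel. The state $\rho(t)$ is diagonal, with entries
\[
\int_0^{2\pi}g_j(\theta)\,|\varphi_t(\theta)|^2\,\frac{d\theta}{2\pi}=p_j(t).
\]
Its entropy is constant and its spectrum is not. Finally, $\|e^{s\hat H}\Psi\|<\infty$ whenever $\eta e^s<1$. Multiplying $\hat H$ by a small positive constant brings $s_0$ into this range. $\blacksquare$

\end{document}
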